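\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\title{Optimal Supersimulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{supersimulator} for a function on $n$ bits is a circuit, of some size $s\ge n$, whose outputs no distinguisher of size $s^k$ can tell from the true ones with advantage above $\eps$. Dwork and Tankala (2025) showed that some size $s\le n^{k^{O(1/\eps^2)}}$ always works. We determine the best possible bound. For fixed $k>1$ and $0<\eps<1/2$, it is
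\[
(1+o(1))\,n^{k^{r(\eps)}},\qquad\text{where}\quad r(\eps)=\min\Bigl\{r:\ 2^{-r-1}\tbinom{r}{\lfloor r/2\rfloor}\le\eps\Bigr\}=\frac{1}{2\pi\eps^2}+O(1).
\]
The lower bound is unconditional and applies to arbitrary circuits. Our bounds extend to all growth functions $G(s)\ge s$ in place of $s^k$, and to errors that decay with $n$ or with $s$. In particular, when $k\ge2$ and $\eps=o(1/\sqrt{\log n})$, the optimal size is $(1+o(1))2^n/n$, the cost of computing an arbitrary function exactly. As an application, we show that the $1/\eps^2$ size overhead in the regularity lemma of Trevisan, Tulsiani and Vadhan (2009) is necessary for circuits, and that its optimal leading constant is $1/(2\pi)$.
\end{abstract}

\section{Introduction}

A regularity lemma replaces an arbitrary object with a simple one that passes the same tests. For graphs, the cost of the replacement is well understood: Gowers \cite{Gow97} and Conlon and Fox \cite{CF12} showed that the large bounds produced by iterative proofs cannot be avoided. In this paper, we determine the cost of a regularity lemma for Boolean circuits.

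Given a target $g:\bits^n\to[0,1]$ and a simulator $h:\bits^n\to[0,1]$, write
\[
\adv_t(g,h)=\max_A\ \Bigl|\E_{x,\ y\sim\cB(g(x))}[A(x,y)]-\E_{x,\ y\sim\cB(h(x))}[A(x,y)]\Bigr|.
\]
Here $x$ is uniform, $\cB(p)$ is the Bernoulli distribution, and $A:\bits^{n+1}\to\bits$ ranges over circuits of size at most $t$. Trevisan, Tulsiani and Vadhan \cite{TTV09} proved that $\adv_t(g,h)\le\eps$ can always be achieved with $h$ of size $O(t/\eps^2)$. Building on \cite{DKRRY21}, Dwork and Tankala showed that the simulator can instead be much \emph{smaller} than its distinguishers, if its size may depend on the target.

\begin{theorem}[Theorem 1.2 of \cite{DT25a}]\label{thm:dt}
Let $g:\bits^n\to\bits$, $k\in\mathbb N$ and $\eps>0$. For some $s$ between $n$ and $(n+(\log1/\eps)^{O(1)})^{k^{1/\eps^2}}$, some $h$ of size at most $s$ has $\adv_{s^k}(g,h)\le\eps$.
\end{theorem}

Their proof raises the size to the $k$th power once per round, for at most $\lfloor1/(3\eps^2)\rfloor$ rounds. The successor paper \cite{DT25b} states the bound as $n^{k^{O(1/\eps^2)}}$. To our knowledge, it was not known whether this doubly exponential exponent is needed.

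To pose the question in general, call a nondecreasing $G:[n,\infty)\to[0,\infty)$ a \emph{growth function}. A size $s\ge n$ is \emph{good} for $g$ if some $h$ of size at most $s$ satisfies $\adv_{G(s)}(g,h)\le\eps$, and \emph{bad} otherwise. The best bound in a statement like Theorem~\ref{thm:dt} is
\[
\sigma(n,G,\eps)=\max_{g:\bits^n\to\bits}\ \min\{s\ge n:\ s\text{ is good for }g\}.
\]
The answer is governed by the numbers
\[
\theta_r=2^{-r-1}\binom r{\lfloor r/2\rfloor}\qquad\text{and}\qquad r(\eps)=\min\{r\ge0:\theta_r\le\eps\}.
\]
The sequence $\theta_0,\theta_1,\dots$ begins $\frac12,\frac14,\frac14,\frac3{16},\frac3{16}$, and $r(\eps)$ is always within $2$ of $1/(2\pi\eps^2)$.

\begin{theorem}[Optimal Supersimulators]\label{thm:main}
Fix $\eps\in(0,1/2)$, $k>1$ and $K\ge1$. As $n\to\infty$,
\begin{align*}
\sigma(n,\ s\mapsto s^k,\ \eps)&=(1+o(1))\,n^{k^{r(\eps)}},\\
\sigma(n,\ s\mapsto Ks,\ \eps)&=(1+o(1))\,K(K+1)^{r(\eps)-1}\,n.
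\end{align*}
The upper bounds hold for all $[0,1]$-valued targets and all input distributions. The lower bounds hold even if the simulator circuit may use random bits.
\end{theorem}

Consider the example $k=100$, $\eps=1/10$ of \cite{DT25a}. The bound quoted there is $n^{10^{300}}$, and the $33$ rounds of their proof give about $n^{10^{66}}$. Since $\theta_{15}<1/10<\theta_{14}$, the true value is $(1+o(1))\,n^{10^{30}}$.

Theorem~\ref{thm:main} follows from a result in which $G$ and $\eps$ may depend on $n$. Define the \emph{size sequence} of $G$ by
\[
S_0[G]=n,\qquad S_i[G]=\max\Bigl\{n,\ \sum_{j<i}G(S_j[G])\Bigr\}.
\]
Throughout, $C$ is a sufficiently large absolute integer constant, and
\begin{equation}\label{eq:params}
\delta=2^{-\log^2n},\qquad M=2^{\,n-\log^5n},\qquad\kappa=\frac{\log\log n}{\log n},\qquad\eta=C\kappa.
\end{equation}

\begin{theorem}[General Growth]\label{thm:general}
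For all $n$ above an absolute constant, all growth functions with $G(s)\ge s$, and all $\eps\in(0,1/2)$,
\[
\min\bigl\{S_{r(\eps+\delta)}[(1-\eta)G],\ M\bigr\}\ \le\ \sigma(n,G,\eps)\ \le\ S_{r(\eps)}\bigl[G+C\,r(\eps)\bigr].
\]
\end{theorem}

\begin{corollary}[Vanishing Error]\label{cor:small}
Let $G(s)=s^k$ with $k\ge2$.
\begin{enumerate}[(i)]
\item For all $n$ above an absolute constant and all $\eps\in(0,1/2)$,
\[
\min\bigl\{(n/2)^{k^{r(\eps+\delta)}},\ M\bigr\}\le\sigma(n,G,\eps)\le\min\bigl\{(2n)^{k^{r(\eps)}},\ 2^n\bigr\}.
\]
\item If $\eps=o(1/\sqrt{\log n})$, then $\sigma(n,G,\eps)=(1+o(1))\,2^n/n$.
\end{enumerate}
\end{corollary}

Thus polynomial size cannot be guaranteed for any error tending to $0$. Part (i) gives
\[
\log\sigma(n,G,\eps)=(1+o(1))\min\{k^{r(\eps)}\log n,\ n\}
\]
uniformly in $k$ and $\eps$, except when $\eps$ lies in one of the negligibly short intervals $[\theta_j-\delta,\theta_j)$ with $j<\log n$. In those intervals, our two round counts differ by at most $2$.

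One can also ask for an error $\eps(s)$ that decreases with the size of the simulator, so that $s$ is good if $\adv_{G(s)}(g,h)\le\eps(s)$ for some $h$ of size at most $s$. Theorem 3.2 of \cite{DT25a} attains a decaying error, but only for an auxiliary function that may be larger than the distinguishers. We characterize the rates that a supersimulator itself can attain.

\begin{corollary}[Decaying Error]\label{cor:decay}
Fix $k\ge2$ and a nonincreasing $\phi:[1,\infty)\to(0,1]$. Let $G(s)=s^k$ and $\eps_c(s)=c\,\phi(\log_ns)$. If $\int_1^\infty\phi(u)^2\,du/u=\infty$, then $\sigma(n,G,\eps_c)=n^{O(1)}$ for every fixed $c>0$. Otherwise, $\sigma(n,G,\eps_c)=2^{n-o(n)}$ for every sufficiently small fixed $c>0$.
\end{corollary}

For instance, the rate $(\log2u)^{-1/2}$ is attainable for every $c$, whereas $(\log2u)^{-0.51}$ is not.

\paragraph{Applications}
A constant growth function $G\equiv t$ recovers the setting of \cite{TTV09}, and our methods give the optimal size there too.

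\begin{theorem}[Optimal Regularity]\label{thm:ttv}
Let $G\equiv t$, where $n\le t\le M$, and let $n\to\infty$.
\begin{enumerate}[(i)]
\item If $\eps\in(0,1/2)$ is fixed, then $\sigma(n,G,\eps)=(1+o(1))\,r(\eps)\,t$.
\item If $\eps\to0$ and $\eps\ge n^{-o(1)}$, then $\sigma(n,G,\eps)=(1+o(1))\,t/(2\pi\eps^2)$.
\item If $n^{-c}\le\eps\le1/3$ for a constant $c$, then $\sigma(n,G,\eps)=\Omega_c(t/\eps^2)$.
\end{enumerate}
\end{theorem}

\subsection{Summary of Contributions}

\begin{enumerate}[(1)]
\item We construct supersimulators in $r(\eps)$ rounds, using a minimax optimal prediction rule in place of gradient steps. The construction also shows that \emph{every} size outside $r(\eps)$ short ranges is good.

\item We show that no round can be saved. The hard target is a majority of pseudorandom \emph{layers} of increasing complexity. At each size below the bound, the distinguishers can evaluate some layer with which the simulator has no noticeable positive correlation. The main step is a direct sum theorem: correlating even slightly with each of several layers costs essentially as much as computing all of them.

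\item We extend both bounds to errors that change from round to round. Up to the slack in \eqref{eq:params}, the optimal number of rounds is the time at which the vector of errors leaves the polytope of Chow parameters.
\end{enumerate}

\subsection{Related Work}

\paragraph{Supersimulators and Their Barriers}
As \cite{DT25a,DT25b} explain, supersimulators are implicit in \cite{DKRRY21}, and a related statement appears in \cite{HNOSS18}. Remark 1.6 of \cite{TTV09} uses hash functions to show that any one prescribed size can be bad. Chen, Chung and Liao \cite{CCL18} prove an $\Omega(1/\eps^2)$ query lower bound for black-box simulators; Theorem~\ref{thm:ttv} needs no black-box restriction. The observation that only a bounded number of sizes can be unlucky was made, for multicalibration of neural networks, in \cite{BGHKN24}.

\paragraph{Prediction and Boosting}
Deriving simulators from no-regret algorithms is standard; see \cite{VZ13}. The rule we use is Cover's \cite{Cov65}, and Lemma~\ref{lem:cover} is its usual analysis with weights added (see also \cite{MA13}). Freund's boost-by-majority algorithm \cite{Fre95} uses a similar random walk potential to optimize the number of boosting rounds.

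\paragraph{Lower Bounds by Counting}
The closest precedent for our lower bound is the proof by Blanc, Hayderi, Koch and Tan \cite{BHKT24} that the size loss in the hardcore theorem is necessary; see also \cite{Kum25}. They take a majority of independent random functions of a common size, and count circuits to obtain bounds that are tight up to constant factors. We follow this template, so our targets are also nonexplicit. However, we place the layers at different scales, in the spirit of \cite{Gow97,CF12}. We also cannot use plain random functions as layers, since a circuit can correlate with one by storing a small part of it. We use products along an expander walk instead, a device of Rozenman and Wigderson analyzed by Ta-Shma \cite{TS17}.

\subsection{Paper Organization}
Section~\ref{sec:background} collects standard facts. Section~\ref{sec:upper} constructs the simulators, and Section~\ref{sec:lower} constructs the hard targets. Section~\ref{sec:consequences} deduces the results stated above.

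\section{Mathematical Background}\label{sec:background}

Logarithms are in base $2$, $H$ is the binary entropy function, $z_+=\max\{z,0\}$, and $\ip fh=\E_x[f(x)h(x)]$. Whenever the parameters \eqref{eq:params} appear, $n$ is assumed to exceed an absolute constant. Implied constants in Sections~\ref{sec:background}--\ref{sec:lower} are absolute and do not depend on $C$. An \emph{error function} is a nonincreasing $\eps:[n,\infty)\to(0,\infty)$. Size bounds may be real. If $s$ is good then so is $\lfloor s\rfloor$, so the least good size is an integer.

\paragraph{Circuits}
Gates compute arbitrary functions of two bits, constants are free, and size is the number of gates. As in \cite{DT25a}, a circuit with output bits $c_1,c_2,\dots$ computes the number $\sum_ic_i2^{1-i}$. The size of a $\{\pm1\}$-valued function $f$ is that of $(1+f)/2$. We use two classical upper bounds. Every Boolean function of $\ell$ bits has size at most $(1+O(\log\ell/\ell))\,2^\ell/\ell$, by Lupanov's theorem \cite{Lup58}, \cite[Chapter 1]{Juk12}. Every symmetric Boolean function of $\ell$ bits has size $O(\ell)$ \cite[Chapter 3]{Weg87}.

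Up to one gate, distinguishers are equivalent to correlation tests.

\begin{lemma}\label{lem:tests}
Under any input distribution:
\begin{enumerate}[(i)]
\item every $f:\bits^n\to\{\pm1\}$ of size at most $t-1$ satisfies $\ip f{g-h}\le\adv_t(g,h)$;
\item some $f:\bits^n\to\{\pm1\}$ of size at most $t+1$ satisfies $\ip f{g-h}\ge\adv_t(g,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The advantage of $A$ is $|\ip{A(\cdot,1)-A(\cdot,0)}{g-h}|$. For (i), take $A(x,y)=\one[2y-1=f(x)]$. For (ii), take an optimal $A$ and let $f_y=2A(\cdot,y)-1$. Then $A(\cdot,1)-A(\cdot,0)=(f_1-f_0)/2$, so one of $\pm f_0,\pm f_1$ works.
\end{proof}

The next lemma is Shannon's counting bound. It covers randomized simulators, and therefore so do all of our lower bounds.

\begin{lemma}\label{lem:count}
For each integer $s\ge n$, there is a set $\cN_s$ of at most $2^{s\log s+O(s)}$ functions $\bits^n\to[0,1]$ with the following property. Let $h(x)=\E_\rho[c(x,\rho)]$, where $c$ is a $[0,1]$-valued circuit of size at most $s$ and $\rho$ is a possibly empty string of uniform bits. Then $h$ is pointwise within $\delta/3$ of a member of $\cN_s$.
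\end{lemma}

\begin{proof}
Keep only the first $b=\lceil\log^2n\rceil+3$ output bits of $c$. This changes $h$ by at most $\delta/4$. Let $\cN_s$ be the set of resulting functions.

The truncated circuit reads at most $2s+b$ random bits. Its inputs, constants and gates can therefore be named by numbers up to $5s$. After merging duplicates, its $u\le s$ gates compute distinct functions. There are at most $(16\cdot25s^2)^u(5s)^b$ descriptions of a circuit with $u$ labeled gates. The $u!$ labelings of one circuit give distinct descriptions, because a description determines the function computed at each label. Hence
\[
|\cN_s|\le\sum_{u\le s}\frac{(400s^2)^u(5s)^b}{u!}\le(s+1)(400es)^s(5s)^b=2^{s\log s+O(s)}.\qedhere
\]
\end{proof}

\paragraph{Chow Parameters}
Let $\xi$ be uniform in $\{\pm1\}^m$. The \emph{Chow vector} of $F:\{\pm1\}^m\to[0,1]$ is $\E[F(\xi)\,\xi]\in\mathbb R^m$. These vectors form a convex polytope $\cK_m$. Maximizing over $F$ pointwise gives
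\begin{equation}\label{eq:support}
\max_{a\in\cK_m}w\cdot a=\E(w\cdot\xi)_+=\tfrac12\E|w\cdot\xi|\qquad(w\in\mathbb R^m).
\end{equation}
Szarek's inequality \cite{Sza76} and Cauchy--Schwarz give $\|w\|_2/\sqrt2\le\E|w\cdot\xi|\le\|w\|_2$. Comparing support functions, we get
\begin{equation}\label{eq:balls}
\{a:\|a\|_2^2\le\tfrac18\}\ \subseteq\ \cK_m\ \subseteq\ \{a:\|a\|_2^2\le\tfrac14\}.
\end{equation}

Let $\Maj_m(\xi)$ be $1$, $\frac12$ or $0$ according as $\sum_i\xi_i$ is positive, zero or negative. Write $R=\xi_2+\dots+\xi_m$. Each coordinate of the Chow vector of $\Maj_m$ equals $\frac12\Pr[R=0]$ if $m$ is odd, and $\frac14\Pr[|R|=1]$ if $m$ is even. In both cases this is $\theta_{m-1}$. Summing the coordinates gives
\begin{equation}\label{eq:walk}
\E(\xi_1+\dots+\xi_m)_+=m\,\theta_{m-1}.
\end{equation}
For $j\ge1$ we have $\theta_{2j-1}=\theta_{2j}=\frac12\binom{2j}j4^{-j}$. In particular, $r(\eps)$ is odd for $\eps<1/2$. Wallis's inequalities $(\pi(j+\frac12))^{-1/2}\le\binom{2j}j4^{-j}\le(\pi j)^{-1/2}$ give $(2\pi(r+2))^{-1/2}\le\theta_r\le(2\pi r)^{-1/2}$ for $r\ge1$, and hence
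\begin{equation}\label{eq:rounds}
\Bigl|r(\eps)-\frac1{2\pi\eps^2}\Bigr|\le2.
\end{equation}

\paragraph{Expanders}
The Margulis--Gabber--Galil graph is the $8$-regular multigraph on $\mathbb Z_p^2$ that joins $(a,b)$ to $(a\pm2b,b)$, $(a\pm(2b+1),b)$, $(a,b\pm2a)$ and $(a,b\pm(2a+1))$. Let $P$ be its random walk matrix, and let $J$ be the matrix with all entries $1/p^2$. For every positive integer $p$, the operator norm of $P-J$ is at most $\lambda=5\sqrt2/8$ \cite{GG81}, \cite[Theorem 8.2]{HLW06}. We take $p=2^{\ell/2}$ for an even $\ell$. A vertex is then an $\ell$-bit string, and one step of the walk uses $3$ selector bits and $O(\ell)$ gates.

\section{Construction of Optimal Supersimulators}\label{sec:upper}

We give two constructions, one for a fixed error and one for a decaying error. Each runs Cover's rule separately at every input $x$, treating the values of successive distinguishers at $x$ as the sequence to be predicted.

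Given weights $w_1,\dots,w_m>0$, define
\[
V_i(z)=\E\Bigl(z+\sum_{j>i}w_j\xi_j\Bigr)_+\quad(0\le i\le m),\qquad
\psi_i(z)=\frac{V_{i+1}(z+w_{i+1})-V_{i+1}(z-w_{i+1})}{2w_{i+1}}\quad(0\le i<m).
\]
Each $V_i$ is nondecreasing and $1$-Lipschitz, so $\psi_i$ takes values in $[0,1]$.

\begin{lemma}[Cover's Rule]\label{lem:cover}
Let $f_1,\dots,f_m:\bits^n\to\{\pm1\}$, and let $h_i=\psi_i(w_1f_1+\dots+w_if_i)$. For every $g:\bits^n\to[0,1]$ and every input distribution,
\[
\sum_{i=0}^{m-1}w_{i+1}\ip{f_{i+1}}{g-h_i}\le\E(w\cdot\xi)_+.
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $z_i=\sum_{j\le i}w_jf_j(x)$. Since $V_i(z)$ is the average of the two values $V_{i+1}(z\pm w_{i+1})$,
\[
V_{i+1}(z_{i+1})-V_i(z_i)=w_{i+1}f_{i+1}(x)h_i(x).
\]
Summing over $i$ and using $V_m(z)=z_+$ gives
\[
\sum_{i=0}^{m-1}w_{i+1}f_{i+1}(x)\bigl(g(x)-h_i(x)\bigr)=g(x)z_m-(z_m)_++V_0(0)\le V_0(0).
\]
Now average over $x$.
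\end{proof}

\subsection{First Construction}

\begin{theorem}[Supersimulators, Fixed Error]\label{thm:upper}
Let $G$ be a growth function, $\eps\in(0,1/2)$ and $r=r(\eps)$. For every $g:\bits^n\to[0,1]$ and every input distribution:
\begin{itemize}
\item \textbf{(complexity)} some size $s\le S_r[G+Cr]$ is good;
\item \textbf{(abundance)} the bad integer sizes are covered by at most $r$ intervals $[a,\ a+G(a)+Cr)$.
\end{itemize}
\end{theorem}

The reason is that $r+1$ successful distinguishers would together violate Lemma~\ref{lem:cover}, regardless of the sizes at which they were found.

\begin{proof}
Replacing $G$ by $\lfloor G\rfloor$ preserves the good sizes and strengthens both conclusions, so assume that $G$ is integer valued. Use Cover's rule with $m=r+1$ and all weights equal to $1$.

Set $b_0=0$. For $i=0,\dots,r$, suppose that $f_1,\dots,f_i$ have been chosen so that $h_i=\psi_i(f_1+\dots+f_i)$ has size at most $b_i$. Let $a_i$ be the least bad integer size that is at least $b_i$, and stop if there is none. Since $a_i$ is bad, Lemma~\ref{lem:tests}(ii) gives $f_{i+1}$ of size at most $G(a_i)+1$ with
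\[
\ip{f_{i+1}}{g-h_i}>\eps.
\]
Set $b_{i+1}=b_i+G(a_i)+Cr$.

We check that the size hypothesis is maintained. On integers, the values of $\psi_i$ are multiples of $2^{-r-1}$. So $h_i$ has an exact representation with $r+2$ output bits, each a symmetric function of $f_1,\dots,f_i$. Its size is at most $\sum_{j<i}(G(a_j)+1)+O(ri)\le b_i$.

If all of $a_0,\dots,a_r$ existed, then Lemma~\ref{lem:cover} and \eqref{eq:walk} would give $(r+1)\eps<(r+1)\theta_r$, contrary to the definition of $r$. Thus the process stops at some $p\le r$, and every bad integer size $s$ is less than $b_p$. Choosing $i<p$ with $b_i\le s<b_{i+1}$, we find $a_i\le s<a_i+G(a_i)+Cr$. This proves abundance.

If every integer size up to $S_r[G+Cr]$ were bad, induction would give $a_i=\max\{n,b_i\}=S_i[G+Cr]$ for all $i\le r$. The process would then not stop, a contradiction.
\end{proof}

\subsection{Second Construction}

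When the error changes between rounds, we take the weights from a hyperplane that separates the vector of errors from the Chow polytope.

\begin{theorem}[Supersimulators, Decaying Error]\label{thm:upper2}
Let $G(s)\ge s$ be a growth function, let $\eps$ be an error function, and write $S_i=S_i[(1+\eta)G]$. Suppose that
\[
e=\bigl(\eps(S_0)-\delta,\ \dots,\ \eps(S_r)-\delta\bigr)
\]
has nonnegative entries and lies outside $\cK_{r+1}$. Then for every $g:\bits^n\to[0,1]$ and every input distribution, one of the sizes $S_0,\dots,S_r$ is good.
\end{theorem}

\begin{proof}
By separation and \eqref{eq:support}, some $w\in\mathbb R^{r+1}$ satisfies $w\cdot e>\E(w\cdot\xi)_+$. Replacing the entries of $w$ by their absolute values leaves the right side unchanged and cannot decrease the left side. After a small perturbation, all entries are positive. Use Cover's rule with these weights.

Suppose that $S_0,\dots,S_r$ are all bad. We inductively choose $f_{i+1}$ of size at most $G(S_i)+1$ for $i=0,\dots,r$. Given $f_1,\dots,f_i$, let $\tilde h_i$ be $h_i$ rounded down to $\lceil\log^2n\rceil$ binary places. The function $\tilde h_0$ is constant. For $i\ge1$, each output bit of $\tilde h_i$ is a function of $f_1,\dots,f_i$, so $\tilde h_i$ has size at most
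\[
\Gamma_i+O(2^i\log^2n),\qquad\text{where }\Gamma_i=\sum_{j<i}G(S_j).
\]
Since $G(S_j)\ge S_j\ge\max\{n,\Gamma_j\}$, we have $\Gamma_i\ge2^{i-1}n$. The size is therefore at most $(1+\eta)\Gamma_i=S_i$.

As $S_i$ is bad, Lemma~\ref{lem:tests}(ii) supplies $f_{i+1}$ with $\ip{f_{i+1}}{g-\tilde h_i}>\eps(S_i)$. Hence $\ip{f_{i+1}}{g-h_i}>\eps(S_i)-\delta$. Lemma~\ref{lem:cover} now gives $w\cdot e<\E(w\cdot\xi)_+$, a contradiction.
\end{proof}

\section{Construction of Hard Targets}\label{sec:lower}

We first build a single layer, and then combine independent layers into a target. In this section, inputs are uniform.

\subsection{One Layer}

There are about $2^{t\log t}$ circuits of size $t$. The next lemma gives a random circuit of size $t$ for which achieving even a tiny correlation is about as unlikely as guessing the entire circuit.

\begin{lemma}[Layers]\label{lem:layer}
For every $t\in[n,2M]$, there is a random function $\chi:\bits^n\to\{\pm1\}$ such that:
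\begin{itemize}
\item \textbf{(complexity)} $\chi$ always has size at most $t-1$;
\item \textbf{(independence)} each $\chi(x)$ is uniform, and $\chi(x),\chi(x')$ are independent for all but a $\delta^6$ fraction of the pairs $(x,x')$;
\item \textbf{(unpredictability)} every fixed $h:\bits^n\to[0,1]$ satisfies
\[
\Pr\bigl[\ip\chi h\ge\delta/3\bigr]\le2^{-(1-O(\kappa))\,t\log t}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q=\log^4n$. Let $\ell$ be the largest even integer with $2^\ell/\ell\le t/Q$, and put $N=2^\ell$. By maximality, $N/\ell>t/(4Q)$, so $\ell\ge(1-O(\kappa))\log t$. Also $\ell\le n$, because $2^n/n>t$. Thus $N\le nt$, and $\ell\le n-\log^5n+\log n+1$.

By Lupanov's theorem, there is a number $B=(1+O(\kappa))N/\ell$, with $B\ge N/\ell$, such that $B$ gates suffice for any one function of $\ell$ bits, two steps in the $N$-vertex expander, and one parity gate. Set $q=\lfloor(t-1)/B\rfloor$. Then
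\begin{equation}\label{eq:entropy}
Q/2\le q\le4Q\qquad\text{and}\qquad qN\ge(1-O(\kappa))\,t\ell\ge(1-O(\kappa))\,t\log t.
\end{equation}
In particular, $\ell+6q\le n$.

Read the first $\ell$ bits of $x$ as a vertex $v_1(x)$. For $j<q$, use the next $6$ bits to take two steps from $v_j(x)$ to $v_{j+1}(x)$. Given a tuple $T=(T_1,\dots,T_q)$ of tables $T_j:\bits^\ell\to\{\pm1\}$, let
\[
\chi_T(x)=\prod_{j=1}^qT_j(v_j(x)).
\]
We take $\chi=\chi_T$ for a uniformly random $T$. Its size is at most $qB\le t-1$.

\emph{Independence.} Each value $\chi(x)$ is uniform. Two values $\chi(x),\chi(x')$ are independent whenever $v_j(x)\ne v_j(x')$ for some $j$. The entries of $P^2=J+(P-J)^2$ are at most $1/N+\lambda^2\le7/8$. So two independent inputs give the same sequence of vertices with probability at most $(7/8)^{q-1}\le\delta^6$.

\emph{Unpredictability.} We first bound the bias of $\chi_U$ for a fixed tuple $U$. Let $D_j$ be the diagonal matrix with entries $U_j$, and let $\beta_j$ be the mean of $U_j$. Let $d_j=N(1-|\beta_j|)/2$ be the Hamming distance from $U_j$ to the nearest constant table. Write $P=(1-\lambda)J+\lambda W$, where $W=J+(P-J)/\lambda$ has norm $1$, and put $\gamma=(1-\lambda)^2$. Expanding both copies of $P$ and using $JD_jJ=\beta_jJ$, we get
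\[
\|PD_jP\|\le\gamma|\beta_j|+1-\gamma\le\exp(-2\gamma d_j/N).
\]
Since $P$ is symmetric and fixes the all-ones vector,
\begin{equation}\label{eq:bias}
\E_x[\chi_U(x)]=\frac1N\,\one^{\mathsf T}(PD_1P)\cdots(PD_qP)\,\one\le\exp\Bigl(-\frac{2\gamma}N\sum_jd_j\Bigr).
\end{equation}

Let $\tau=\delta/3$, and let $\cU$ be the set of tuples $U$ with $\E_x[\chi_U(x)]>\tau^2/2$. By \eqref{eq:bias}, each $U\in\cU$ differs from a tuple of constant tables in at most $\alpha qN$ entries, where
\[
\alpha=\frac{\ln(2/\tau^2)}{2\gamma q}=O(1/\log^2n).
\]
Therefore $|\cU|\le2^{q+H(\alpha)qN}$.

We finish as in the proof of the Johnson bound. Let $\cL=\{T:\ip{\chi_T}h\ge\tau\}$, which we may assume is nonempty. We have $\chi_T\chi_{T'}=\chi_{TT'}$, where $TT'$ is the entrywise product. Since $\ip hh\le1$, Cauchy--Schwarz gives
\[
\tau^2\le\Bigl\langle\E_{T\in\cL}\chi_T,\ h\Bigr\rangle^2\le\E_{T,T'\in\cL}\ \E_x[\chi_{TT'}(x)]\le\frac{\tau^2}2+\frac{|\cU|}{|\cL|}.
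\]
Hence $\log|\cL|\le H(\alpha)qN+q+\log(2/\tau^2)=O(\kappa)\,qN$. There are $2^{qN}$ tuples in all, so \eqref{eq:entropy} completes the proof.
\end{proof}

\subsection{Many Layers}

For independent layers, the probabilities in Lemma~\ref{lem:layer} multiply. As a result, the costs of correlating with the layers add.

\begin{theorem}[Layered Targets]\label{thm:layers}
Let $1\le r\le1/\delta$, let $t_1,\dots,t_r\in[n,2M]$, and let $a\in\cK_r$. There is a target $g:\bits^n\to\bits$ with the following property. Whenever $i\le r$ and $s\ge n$ satisfy
\begin{equation}\label{eq:budget}
s\log s\le(1-\eta/2)\sum_{j\le i}t_j\log t_j,
\end{equation}
every $h$ of size at most $s$ has $\adv_{t_j}(g,h)>a_j-\delta$ for some $j\le i$.
\end{theorem}

\begin{proof}
Let $F:\{\pm1\}^r\to[0,1]$ have Chow vector $a$. Draw independent layers $\chi_1,\dots,\chi_r$ from Lemma~\ref{lem:layer}, with parameters $t_1,\dots,t_r$. Then draw
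\[
g(x)\sim\cB\bigl(F(\chi_1(x),\dots,\chi_r(x))\bigr),
\]
using fresh randomness for each $x$. We show that two events hold with probability $1-o(1)$.

\emph{The target correlates with every layer.} For each $x$, the vector $(\chi_1(x),\dots,\chi_r(x))$ is uniform. So $\ip{\chi_j}g$ has mean $a_j$. The terms $\chi_j(x)g(x)$ and $\chi_j(x')g(x')$ are independent for all but an $r\delta^6$ fraction of pairs, so its variance is at most $r\delta^6$. By Chebyshev's inequality and a union bound,
\begin{equation}\label{eq:corr}
\ip{\chi_j}g\ge a_j-\delta/3\qquad\text{for all }j\le r,
\end{equation}
except with probability at most $9r^2\delta^4\le9\delta^2$.

\emph{No small circuit correlates with all of the first $i$ layers.} Let $\Sigma_i=\sum_{j\le i}t_j\log t_j\ge in\log n$. Let $s_i$ be the largest integer $s\ge n$ satisfying \eqref{eq:budget}; we ignore $i$ if there is none. By Lemma~\ref{lem:count},
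\[
\log|\cN_{s_i}|\le(1-\eta/2+O(\kappa))\,\Sigma_i.
\]
By Lemma~\ref{lem:layer}, a fixed $\tilde h\in\cN_{s_i}$ has $\ip{\chi_j}{\tilde h}\ge\delta/3$ for all $j\le i$ with probability at most $2^{-(1-O(\kappa))\Sigma_i}$. Since $\eta=C\kappa$ and $C$ is large, the probability that some $\tilde h\in\cN_{s_i}$ does so is at most $2^{-\kappa\Sigma_i}\le2^{-in}$. The sum over $i$ is at most $2^{1-n}$.

Fix an outcome in which both events hold. Let $i,s,h$ be as in the statement, and take $\tilde h\in\cN_{s_i}$ within $\delta/3$ of $h$. For some $j\le i$ we have $\ip{\chi_j}{\tilde h}<\delta/3$, and so $\ip{\chi_j}h<2\delta/3$. By \eqref{eq:corr}, $\ip{\chi_j}{g-h}>a_j-\delta$. Now apply Lemma~\ref{lem:tests}(i).
\end{proof}

To obtain a converse to Theorem~\ref{thm:upper2}, we choose the sizes $t_j$ so that the distinguishers gain access to a new layer before the simulator can afford all of the previous ones.

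\begin{theorem}[Lower Bound]\label{thm:lower}
Let $G(s)\ge s$ be a growth function, let $\eps$ be an error function, and write $S_i=S_i[(1-\eta)G]$. If some $a\in\cK_r$ satisfies $a_j\ge\eps(S_{j-1})+\delta$ for all $j\le r$, then
\[
\sigma(n,G,\eps)\ge\min\{S_r,\ M\}.
\]
\end{theorem}

\begin{proof}
Let $L_i=(1-\eta)\sum_{j=1}^iG(S_{j-1})$, so that $L_0=0$ and $S_i=\max\{n,L_i\}$. We have $L_1\ge n/2$ and $L_{i+1}\ge\frac32L_i$, so $S_{2n}\ge M$. Averaging a function over its last variables shows that a prefix of a Chow vector is again a Chow vector. We may therefore assume $r\le2n\le1/\delta$.

Apply Theorem~\ref{thm:layers} with $t_j=\min\{G(S_{j-1}),2M\}$ to obtain $g$. We show that every size $s$ with $n\le s<\min\{S_r,M\}$ is bad for $g$. Let $i\in\{1,\dots,r\}$ be least with $s<L_i$. Then $S_{j-1}\le s$ for all $j\le i$.

We claim that \eqref{eq:budget} holds. If $t_i=2M$, this follows from $s<M$. Otherwise, for each $j\le i$ we have $t_j=G(S_{j-1})\ge L_{j-1}$, and so $L_j\le2t_j$. The function $\Lambda(u)=u\log u$, with $\Lambda(0)=0$, is convex and has derivative $\log(eu)$. Thus
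\[
\Lambda(L_j)-\Lambda(L_{j-1})\le(1-\eta)\,t_j\log(2et_j)\le(1-\eta)\Bigl(1+\frac3{\log n}\Bigr)\Lambda(t_j)\le(1-\eta/2)\Lambda(t_j).
\]
Summing over $j\le i$ and using $\Lambda(s)\le\Lambda(L_i)$ proves the claim.

Consequently, for every $h$ of size at most $s$, there is $j\le i$ such that
\[
\adv_{G(s)}(g,h)\ge\adv_{t_j}(g,h)>a_j-\delta\ge\eps(S_{j-1})\ge\eps(s).\qedhere
\]
\end{proof}

\section{Optimal Size Bounds}\label{sec:consequences}

We now combine the two preceding sections to prove the statements in the introduction.

\subsection{Bounds via Majority}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, let $r=r(\eps+\delta)$. The case $r=0$ is trivial. Otherwise $\theta_{r-1}>\eps+\delta$, so Theorem~\ref{thm:lower} applies to the Chow vector $(\theta_{r-1},\dots,\theta_{r-1})$ of $\Maj_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
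Let $r=r(\eps)$. Since $\theta_{r-1}>\eps$, we have $r(\eps+\delta)=r$ for large $n$. By induction on $i=1,\dots,r$, both $S_i[(1-\eta)G]$ and $S_i[G+Cr]$ equal $(1+o(1))\,n^{k^i}$ when $G(s)=s^k$. Both equal $(1+o(1))\,K(K+1)^{i-1}n$ when $G(s)=Ks$. These values are below $M$, so Theorem~\ref{thm:general} gives the two formulas. The remaining assertions come from the generality of Theorem~\ref{thm:upper} and Lemma~\ref{lem:count}.
\end{proof}

Since $r$ is odd, the hard target in this proof is exactly $\Maj_r(\chi_1,\dots,\chi_r)$. It has size at most $t_1+\dots+t_r+O(r)=(1+o(1))\,\sigma(n,G,\eps)$. For this target, then, no supersimulator is asymptotically smaller than the target itself.

\begin{proof}[Proof of Corollary~\ref{cor:small}]
(i) The sequence $S_i=S_i[(1-\eta)G]$ satisfies $S_{i+1}\ge S_i^k/2$, and hence $S_{i+1}/2\ge(S_i/2)^k$. This gives the lower bound. Taking $h=g$ shows $\sigma\le2^n$, which gives the upper bound when $r(\eps)>n$. When $r(\eps)\le n$, the sequence $S_i=S_i[G+Cr(\eps)]$ satisfies $S_{i+1}\le S_i+S_i^k+Cn\le2S_i^k$, and hence $2S_{i+1}\le(2S_i)^k$.

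(ii) The upper bound is Lupanov's theorem with $h=g$. For the lower bound, we place a hard target on a small subcube and leave the other values free. By monotonicity, assume $k=2$ and $\eps\ge1/\log n$. Let
\[
\eps'=\frac1{10\sqrt{\log n}},\qquad b=\lfloor\log(\eps'/\eps)\rfloor,\qquad n'=n-b.
\]
Then $b\to\infty$ and $b\le\log\log n$. Apply Theorem~\ref{thm:general} on $n'$ bits, with growth function $s^2/2$ and error $\eps'$. By \eqref{eq:rounds}, its lower bound involves at least $\log n$ rounds, and each round satisfies $S_{i+1}/4\ge(S_i/4)^2$. We thus obtain a target $g'$ for which all sizes in $[n',M')$ are bad, where $M'=2^{n'-\log^5n'}$.

Consider any Boolean $g(u,z)$, with $u\in\bits^b$ and $z\in\bits^{n'}$, such that $g(0^b,\cdot)=g'$. Let $h$ have size at most $s$, where $n\le s<M'$. Some distinguisher of size at most $s^2/2$ separates $g'$ from $h(0^b,\cdot)$ with advantage above $\eps'$. Its conjunction with $\one[u=0^b]$ has size at most $s^2$, and separates $g$ from $h$ with advantage above $2^{-b}\eps'\ge\eps$.

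Hence every good size $s$ for $g$ is at least $M'$, so $s^2\ge2^n$. The distinguisher $\one[y=g(x)]$ is then available, and it forces $\E_x|g(x)-h(x)|\le\eps$. Write $\sigma=\sigma(n,G,\eps)$. It follows that for some $\tilde h\in\cN_\sigma$, the function $g$ differs from $\one[\tilde h\ge1/2]$ on at most a $2(\eps+\delta/3)\le4\eps$ fraction of inputs. Counting the choices of $g$ gives
\[
(1-2^{-b})\,2^n\le\sigma\log\sigma+O(\sigma)+H(4\eps)\,2^n.
\]
As $\log\sigma\le n$, we conclude that $\sigma\ge(1-o(1))\,2^n/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ttv}]
Let $r=r(\eps)$ and $r'=r(\eps+\delta)$. In all three cases, $1\le r'\le1/\delta$ for large $n$. Apply Theorem~\ref{thm:layers} with $r'$ layers, each with parameter $t$, and the Chow vector of $\Maj_{r'}$. Every size with $s\log s\le(1-\eta/2)\,r't\log t$ is then bad. Together with Theorem~\ref{thm:upper}, this gives
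\[
(1-\eta/2)\,\frac{\log t}{\log(r't)}\,r't\ \le\ \sigma(n,G,\eps)\ \le\ r\,(t+Cr).
\]
In case (i), $r'=r$ is constant for large $n$. In case (ii), \eqref{eq:rounds} shows that $r$ and $r'$ are both $(1+o(1))/(2\pi\eps^2)=n^{o(1)}$. In case (iii), $r'=\Omega(1/\eps^2)$ and $\log(r't)=O_c(\log t)$.
\end{proof}

\subsection{Bounds via the Chow Polytope}

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
For large $n$ and all $i$, induction gives
\[
S_i[(1-\eta)G]\ge n^{(k-1/2)^i}\qquad\text{and}\qquad S_i[(1+\eta)G]\le n^{(k+1)^i}.
\]
Since $\phi$ is monotone, for each $\beta>1$ the series $\sum_{i\ge0}\phi(\beta^i)^2$ converges if and only if $\int_1^\infty\phi(u)^2\,du/u$ does.

Suppose that the integral diverges. Given $c$, choose a constant $r$ with $c^2\sum_{i\le r}\phi((k+1)^i)^2>1/4$. For large $n$, the vector $e$ in Theorem~\ref{thm:upper2} has positive entries and $\|e\|_2^2>1/4$. By \eqref{eq:balls}, it lies outside $\cK_{r+1}$. Hence $\sigma(n,G,\eps_c)\le n^{(k+1)^r}$.

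Suppose instead that the integral converges, and let $c$ satisfy $c^2\sum_{i\ge0}\phi((k-1/2)^i)^2<1/8$. Define $a\in\mathbb R^n$ by $a_j=\eps_c(S_{j-1}[(1-\eta)G])+\delta$. Since $\delta\sqrt n\to0$, we have $\|a\|_2^2\le1/8$ for large $n$, so $a\in\cK_n$ by \eqref{eq:balls}. Theorem~\ref{thm:lower} with $r=n$ gives $\sigma(n,G,\eps_c)\ge M$, while $h=g$ gives $\sigma(n,G,\eps_c)\le2^n$.
\end{proof}

\begin{thebibliography}{DKRRY21}
\small

\bibitem[BGHKN24]{BGHKN24} J. B{\l}asiok, P. Gopalan, L. Hu, A. T. Kalai, and P. Nakkiran. Loss minimization yields multicalibration for large neural networks. In \emph{ITCS}, 2024.

\bibitem[BHKT24]{BHKT24} G. Blanc, A. Hayderi, C. Koch, and L.-Y. Tan. The sample complexity of smooth boosting and the tightness of the hardcore theorem. In \emph{FOCS}, 2024. arXiv:2409.11597.

\bibitem[CCL18]{CCL18} Y.-H. Chen, K.-M. Chung, and J.-J. Liao. On the complexity of simulating auxiliary input. In \emph{EUROCRYPT}, 2018.

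\bibitem[CF12]{CF12} D. Conlon and J. Fox. Bounds for graph regularity and removal lemmas. \emph{Geom. Funct. Anal.}, 22, 2012.

\bibitem[Cov65]{Cov65} T. M. Cover. Behavior of sequential predictors of binary sequences. In \emph{Fourth Prague Conference on Information Theory, Statistical Decision Functions, Random Processes}, 1965.

\bibitem[DKRRY21]{DKRRY21} C. Dwork, M. P. Kim, O. Reingold, G. N. Rothblum, and G. Yona. Outcome indistinguishability. In \emph{STOC}, 2021.

\bibitem[DT25a]{DT25a} C. Dwork and P. Tankala. Supersimulators. arXiv:2509.17994, 2025.

\bibitem[DT25b]{DT25b} C. Dwork and P. Tankala. Efficient and private property testing via indistinguishability. arXiv:2511.03653, 2025, revised April 2026.

\bibitem[Fre95]{Fre95} Y. Freund. Boosting a weak learning algorithm by majority. \emph{Inform. and Comput.}, 121, 1995.

\bibitem[GG81]{GG81} O. Gabber and Z. Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. System Sci.}, 22, 1981.

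\bibitem[Gow97]{Gow97} W. T. Gowers. Lower bounds of tower type for Szemer\'edi's uniformity lemma. \emph{Geom. Funct. Anal.}, 7, 1997.

\bibitem[HLW06]{HLW06} S. Hoory, N. Linial, and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43, 2006.

\bibitem[HNOSS18]{HNOSS18} I. Haitner, K. Nissim, E. Omri, R. Shaltiel, and J. Silbak. Computational two-party correlation: A dichotomy for key-agreement protocols. In \emph{FOCS}, 2018.

\bibitem[Juk12]{Juk12} S. Jukna. \emph{Boolean Function Complexity: Advances and Frontiers}. Springer, 2012.

\bibitem[Kum25]{Kum25} V. M. Kumar. Most juntas saturate the hardcore lemma. arXiv:2510.25165, 2025.

\bibitem[Lup58]{Lup58} O. B. Lupanov. A method of circuit synthesis. \emph{Izvestiya VUZ, Radiofizika}, 1, 1958.

\bibitem[MA13]{MA13} H. B. McMahan and J. Abernethy. Minimax optimal algorithms for unconstrained linear optimization. In \emph{NeurIPS}, 2013.

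\bibitem[Sza76]{Sza76} S. J. Szarek. On the best constants in the Khinchin inequality. \emph{Studia Math.}, 58, 1976.

\bibitem[TS17]{TS17} A. Ta-Shma. Explicit, almost optimal, epsilon-balanced codes. In \emph{STOC}, 2017.

\bibitem[TTV09]{TTV09} L. Trevisan, M. Tulsiani, and S. Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. In \emph{CCC}, 2009.

\bibitem[VZ13]{VZ13} S. Vadhan and C. J. Zheng. A uniform min-max theorem with applications in cryptography. In \emph{CRYPTO}, 2013.

\bibitem[Weg87]{Weg87} I. Wegener. \emph{The Complexity of Boolean Functions}. Wiley--Teubner, 1987.

\end{thebibliography}

\end{document}
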